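\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{The structure of trees and connected graphs with maximum Laplacian ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Laplacian ratio of a graph is the permanent of its Laplacian matrix divided by the product of its degrees. In 1984 Brualdi and Goldwasser asked for its maximum $M_n$ over trees of order $n$. We solve this problem. For every $n$, the extremal trees have radius at most $3$ and lie in an explicit two-parameter family. For $n\ge424$ we identify the unique extremal tree. All but at most nine of its vertices have degree $1$, $2$ or $6$, and $M_n=\Theta(\rho^n)$ with $\rho=(621/64)^{1/11}\approx1.22947$. For all sufficiently large $n$, the same tree is the unique maximizer among all connected graphs.
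\end{abstract}

\section{Introduction}

The Laplacian matrix $L(G)$ of a simple graph is always singular, but its permanent is a sensitive measure of the shape of the graph. Brualdi and Goldwasser \cite{BG} showed that among trees of a given order it is smallest for the star and largest for the path. They also introduced the \emph{Laplacian ratio}
\[\pi(G)=\frac{\per L(G)}{\prod_{v}d_v},\]
where $d_v$ is the degree of $v$. They proved that stars minimize $\pi$ among trees, and asked for the maximum. Let $M_n$ be the maximum over trees of order $n\ge2$, and call a tree attaining it \emph{maximal}.

Two further problems in \cite{BG} concern minima, under a matching condition and under a diameter condition. They were solved by Goldwasser \cite{G} and by Wu, Dong, Lai and Zeng \cite{WDLZ}, who also asked for bounds for general graphs. For the maximum, Wu, Dong and Lai \cite{WDL} conjectured that the answer is a subdivided star, or two such stars with adjacent centres. Pant \cite{P} recently disproved this and left the problem open. The conjectured trees and Pant's counterexamples all have ratio $\Theta((3/2)^{n/2})$, which turns out to be exponentially smaller than $M_n$.

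In this paper we determine the maximal trees. A \emph{leg} is a pendant path with two vertices, and a \emph{$B_k$-branch} is a vertex carrying $k$ legs. A \emph{bouquet} is a tree with a vertex, its \emph{centre}, at which every branch is a leg or some $B_k$. We prove three results.
\begin{itemize}
\item For every $n$, each maximal tree is a bouquet (Theorem \ref{thm:bouquet}). This gives $M_n$ as the maximum of an explicit expression in two integers (Corollary \ref{cor:all}).
\item For $n\ge424$ the maximal tree is unique. Its centre carries only $B_5$-branches, apart from at most eight copies of $B_4$ or four copies of $B_6$ (Theorem \ref{thm:main}).
\item For large $n$, this tree has a larger ratio than every other connected graph of order $n$ (Theorem \ref{thm:graphs}).
\end{itemize}

The method comes from the work of Hosseini, Mohar and Ahmadi \cite{HMA} on trees with minimum atom-bond connectivity index, as does the name $B_k$. They bound the depth of an extremal tree by exchanging branches, moving a branch across an edge, and contracting an edge in order to use the freed vertex elsewhere. They then trade many copies of one branch for copies of a more efficient one. Unlike their index, $\pi$ is not a sum over edges. What makes the method work here is a sharp estimate of the worth of a freed vertex, namely a factor $29/24$ (Lemma \ref{lem:growth}). The branch induction in Section \ref{sec:graphs} is in the spirit of the work of Balister, Bollob\'as and Gerke \cite{BBG} on the Randi\'c index. No proof uses computer enumeration.

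We have an unconfirmed recollection that bouquets and the constant $621/64$ also occur in an unrefereed computer-assisted project on the tree problem. We have no reference for it and rely on none of its results, but we claim no priority for identifying the constant.

\section{Basic operations}

For a tree $T$, expanding the permanent gives \cite{BG}
\[\pi(T)=\sum_{M}\ \prod_{uv\in M}\frac1{d_ud_v},\]
where $M$ runs over all matchings. For $S\subseteq V(T)$, let $Z(S)$ be the same sum over matchings inside $S$, with degrees still taken in $T$.

For an edge $uv$, the component $B$ of $T-uv$ containing $v$ is a \emph{branch at $u$} with \emph{root} $v$. Its \emph{value} is $y(B)=Z(B-v)/(d_vZ(B))$. Suppose the sons of $v$ are the roots of branches $A_i$. Splitting the matchings according to the partner of $v$ gives the usual recurrence
\begin{equation}\label{eq:rec}
Z(B)=\frac{x}{d_v}\prod_iZ(A_i),\qquad y(B)=\frac1x,\qquad\text{where } x=d_v+\sum_iy(A_i).
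\end{equation}
Thus a leg has $Z=3/2$ and value $1/3$. The branch $B_k$ has $2k+1$ vertices, $Z=(3/2)^kw_k$ and value $y_k$, where
\[w_k=\frac{4k+3}{3k+3},\qquad y_k=\frac3{4k+3}.\]
A leaf is $B_0$. Legs and the branches $B_k$, $k\ge0$, are called \emph{elementary}.

In the same way, if $A_i$ are all the branches at a vertex and $m$ is their mean value, and if $B,B'$ are the two branches of an edge, then
\begin{equation}\label{eq:vertex}
\pi(T)=(1+m)\prod_iZ(A_i)=Z(B)Z(B')\bigl(1+y(B)y(B')\bigr).
\end{equation}

We use the following notation for an edge $uv$. The \emph{side branches} are the branches at $u$ or $v$ that contain neither vertex. Put $a=d_u$ and $b=d_v$. Let $X$ be $a$ plus the sum of the values of the side branches at $u$, and define $Y$ likewise at $v$. Then $\pi(T)$ is the product of $Z$ over all side branches, multiplied by
\[F=\frac{XY+1}{ab}.\]
Contracting $uv$ therefore divides $\pi$ by
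\begin{equation}\label{eq:Q}
Q=\frac{(XY+1)(a+b-2)}{ab\,(X+Y-2)}.
\end{equation}
For fixed $a,b$, this is increasing in both $X$ and $Y$ on $X,Y\ge3$.

\begin{lemma}\label{lem:move}
Let $uv$ be an edge of a maximal tree, let $y'$ be the value of a side branch at $v$, and put $z=1+y'$.

{\rm(a)} We have $(a-b+1)F\le z(X-Y+z)$.

{\rm(b)} Suppose that $a\ge b$, and that $X-Y>y-y'$ for every value $y$ of a side branch at $u$. Then $X/a<z$ and $Y/b<z$.
\end{lemma}

\begin{proof}
Moving the branch from $v$ to $u$ changes $F$ into
\[\frac{(X+z)(Y-z)+1}{(a+1)(b-1)}=\frac{XY+1-z(X-Y+z)}{ab-(a-b+1)}.\]
This is at most $F$, which gives (a).

Exchanging the branch with a side branch of value $y$ at $u$ adds $(y-y')(X-Y-y+y')$ to $XY$. So in (b) we always have $y\le y'$, and hence $X/a<z$. If $Y/b\ge z$, the move above increases $X/a$ and $1/(ab)$ and does not decrease $Y/b$. It then increases $F$, a contradiction.
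\end{proof}

\begin{lemma}\label{lem:legs}
Suppose that all branches at a vertex have value at most $1/3$. Adding a leg there multiplies $\pi$ by at least $3/2$. Replacing two $B_2$-branches there by five legs increases $\pi$.
\end{lemma}

\begin{proof}
Neither change decreases $m$ in \eqref{eq:vertex}, and $w_2^2=121/81<3/2$.
\end{proof}

\section{The growth of optimal bouquets}

Let $S(c;k_1,\dots,k_j)$ be the bouquet whose centre carries $c$ legs and $B_{k_1},\dots,B_{k_j}$. Put $d=c+j$ and $K=c+\sum k_i$. Its order is $n=2K+j+1$, and
\begin{equation}\label{eq:bouquet}
\pi=\Bigl(\frac32\Bigr)^Kw_{k_1}\cdots w_{k_j}\,\nu,\qquad \nu=1+\frac1d\Bigl(\frac c3+\sum_iy_{k_i}\Bigr).
\end{equation}
Let $\beta_n$ be the largest ratio of a bouquet of order $n$, and call a bouquet attaining it \emph{optimal}.

For $j=0$ we have $\pi=\frac43(\frac32)^K$. For $j=1$ we have
\[\pi=\Bigl(\frac32\Bigr)^K\Bigl(\frac{16}9-\frac{4K-2}{9(c+1)(k_1+1)}\Bigr).\]
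The last factor is largest when $|c-k_1|\le1$; call that value $F_K$. The values $F_0,\dots,F_4$ are $2,\frac53,\frac{29}{18},\frac{43}{27},\frac{130}{81}$. For $K\ge5$, the bound $(c+1)(k_1+1)\ge(K+1)(K+3)/4$ gives $F_K\ge\frac{29}{18}$. In particular $F_K\ge\frac{43}{27}$ for all $K$.

\begin{lemma}\label{lem:types}
For a suitable choice of centre, an optimal bouquet has one of the following types:

{\rm(i)} $j=0$;

{\rm(ii)} $j=1$ and $k_1\in\{c,c+1\}$;

{\rm(iii)} $j\ge2$, $d\ge3$, the $k_i$ are at least $2$ and differ by at most $1$, and at most one equals $2$.
\end{lemma}

\begin{proof}
We may assume that $j\ge2$. Redistribute the legs of $B_{k_1}$ and $B_{k_2}$ between these two branches. Let $r$ and $P$ be the sum and the product of $4k_1+3$ and $4k_2+3$. Then $r$ is fixed and $\pi$ is proportional to $(DP+3r)/(P+r+1)$, where $D$ is $d$ plus the sum of the other values at the centre.

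If $d=2$, this decreases with $P$. So $k_1$ or $k_2$ is $0$, and the tree has type (i) for another centre. If $d\ge3$, it increases with $P$, so the $k_i$ differ by at most $1$.

Suppose that $d\ge3$ and some $k_i\le1$. Then all $k_i\le2$. With $j_0$ copies of $B_0$ and $j_1$ copies of $B_1$, we have
\[\nu\le\tfrac43\bigl(1+\tfrac{j_0}6+\tfrac{j_1}{42}\bigr)\le\tfrac43\bigl(\tfrac76\bigr)^{j_0}\bigl(\tfrac{43}{42}\bigr)^{j_1},
\quad\text{so}\quad \nu\prod_iw_{k_i}\le\tfrac43\cdot\tfrac{43}{36}\bigl(\tfrac{11}9\bigr)^{j-1}.\]
This is less than $\frac43(\frac32)^{j/2}$ and less than $\frac{43}{27}(\frac32)^{(j-1)/2}$. So a bouquet of type (i) or (ii), according to the parity of $j$, is better. Hence all $k_i\ge2$, and Lemma \ref{lem:legs} excludes two copies of $B_2$.
\end{proof}

Type (iii) requires $n\ge15$. Therefore $\beta_6=29/8$ and $\beta_8=43/8$.

\begin{lemma}\label{lem:growth}
We have $\beta_{n+2}\ge\frac32\beta_n$ for $n\ge7$, and $\beta_{n+1}\ge\frac{29}{24}\beta_n$ for $n\ge11$.
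\end{lemma}

\begin{proof}
Take an optimal bouquet of order $n\ge7$ as in Lemma \ref{lem:types}. All values at its centre are at most $1/3$, so Lemma \ref{lem:legs} gives the first claim. The same argument shows that $F_K$ is nondecreasing for $K\ge3$. Now let $n\ge11$, and note that $29/24<1.2084$.

\emph{Type (i).} Here $K\ge5$, so $\beta_{n+1}\ge(\frac32)^KF_K\ge\frac{29}{24}\beta_n$.

\emph{Type (ii).} Here $K\ge5$, and we need $h_K\ge\frac{29}{24}F_K$, where $h_K=(\frac23)^K\beta_{2K+3}$. Both sides are nondecreasing in $K$. In each range below, we bound $h_K$ at the left end by the bouquet shown, and $F_K$ at the right end (by $16/9$ in the last range).
\[\begin{array}{c|ccccc}
K&5\text{--}9&10\text{--}11&12\text{--}14&15\text{--}23&\ge24\\\hline
\text{bouquet}&S(6)&S(4;3,3)&S(4;4,4)&S(5;5,5)&S(8;8,8)\\
h_K\ge&2&145/72&2.045&2.082&2.157\\
\frac{29}{24}F_K\le&1.996&145/72&2.035&2.071&2.149
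\end{array}\]

\emph{Type (iii).} Choose two branches $B_k,B_l$ at the centre with $k\ge l$, and with $k=l$ if possible.

If $l\le4$, replace them by $B_{k+l}$ and a leg. This adds one vertex and keeps $d$. For $(k,l)=(3,2),(3,3),(4,3),(4,4),(5,4)$, it multiplies $\pi/\nu$ by
\[\tfrac{69}{55},\quad\tfrac{216}{175},\quad\tfrac{93}{76},\quad\tfrac{875}{722},\quad\tfrac{1053}{874},\]
respectively. In the first case $\nu$ drops by less than $0.003$, and in the others it grows. This settles the first four cases.

In the fifth case $j=2$, and $d\nu$ grows by more than $0.1219$. If $d\le30$, then $d\nu\le40$, and the total factor exceeds $\frac{1053}{874}(1+\frac{0.1219}{40})>1.2084$. If $d\ge31$, we instead replace three legs at the centre by a $B_3$. The new $\nu$ is at least $\frac43-\frac1{29}$, so the factor is at least $\frac54(1-\frac3{116})>1.21$.

If $l\ge5$, replace $B_k,B_l$ by $B_{k-2},B_{l-1},B_3$. This adds one vertex and multiplies $\pi/\nu$ by $w_{k-2}w_{l-1}w_3/(w_kw_l)$. This factor exceeds $1.212$ for $k=l=5$. For $k\ge6$, log-concavity of $w_k$ shows that it is at least $w_4^2w_3/(w_6w_5)>1.2207$.

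Write the old and new values of $\nu$ as $\nu=\frac43-\frac Ed$ and $\nu'=\frac43-\frac{E+e}{d+1}$. Then $E>\frac25$ and $e<\frac2{15}$, with $e<0.04$ when $k=l=5$. If $\nu'<\nu$, then $E/d<e$, so $\nu>\frac65$. Moreover,
\[\nu-\nu'=\frac{ed-E}{d(d+1)}\le\frac{e^2}{4E}.\]
Hence $\nu'/\nu\ge1-\frac{25}{48}e^2$. The total factor is at least $1.212\cdot0.999$ or $1.2207\cdot\frac{107}{108}$, and both exceed $1.209$.
\end{proof}

\section{Maximal trees are bouquets}

\begin{theorem}\label{thm:bouquet}
Every maximal tree is a bouquet.
\end{theorem}

Throughout this section, $T$ is a counterexample of least order $n$. At each vertex choose an edge leading into a non-elementary branch. There are only $n-1$ edges, so some edge is chosen from both ends. We fix such an edge and call it \emph{exceptional}. Both of its branches are non-elementary.

\subsection{Vertices of small degree}

\begin{lemma}
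We have $n\ge12$.
\end{lemma}

\begin{proof}
Otherwise the smaller branch of the exceptional edge contains a minimal non-elementary branch $B$ with $3\le|B|\le5$. The complementary branch has value $t\le1/2$. By \eqref{eq:vertex}, $\pi(T)$ depends on $B$ only through the factor $Z(B)(1+ty(B))$. The branches at the root of $B$ inside $B$ are leaves, legs or copies of $B_1$. Listing their orders, the possibilities are
\[\begin{array}{c|c|ccc|ccc}
\text{orders}&1,1&1,1,1&1,2&3&1,1,1,1&1,1,2&1,3\\\hline
\text{factor}&\frac{5+t}3&\frac{7+t}4&\frac{13+3t}6&\frac{17+7t}8&\frac{9+t}5&\frac{19+3t}8&\frac{31+7t}{12}
\end{array}\]
For $|B|=3$ and $|B|=5$, the branches $B_1$ and $B_2$ have the larger factors $\frac{7+3t}4$ and $\frac{11+3t}4$. For $|B|=4$ we have $n\ge8$, and the factor is at most $\frac{41}{28}$ times the factor $\frac{3+t}2$ of a leg. Then $\pi(T)\le\frac{41}{28}\beta_{n-2}<\frac{43}{29}\beta_{n-2}\le\beta_n$, a contradiction.
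\end{proof}

By the minimality of $n$ and Lemma \ref{lem:growth}, the tree $T$ has the following properties.
\begin{itemize}
\item[(P1)] $\pi(T)\ge\frac{29}{24}\pi(T')>\frac65\pi(T')$ for every tree $T'$ of order $n-1$.
\item[(P2)] $\pi(T)\ge\frac32\pi(T')$ for every tree $T'$ of order $n-2$.
\end{itemize}

\begin{lemma}\label{lem:deg2}
Every leaf of $T$ is adjacent to a vertex of degree $2$, and every vertex of degree $2$ is adjacent to a leaf.
\end{lemma}

\begin{proof}
Suppose that $v$ has degree $b\ge3$ and carries a leaf. Let $m$ be the mean of the other values at $v$. Deleting the leaf divides $\pi$ by $\frac{b-1}b+\frac2{b(1+m)}$. By (P1), either $b=3$ and $m<\frac14$, or $b=4$ and $m<\frac19$.

If $b=3$, deleting the leaf and suppressing $v$ divides $\pi$ by less than $(4+2m)/3<\frac32$, contrary to (P2). If $b=4$, let $u$ be the root of a branch of least value at $v$. For the edge $uv$ we have $9<X\le2a-1$ and $5<Y<6$. Some side branch at $v$ has value below $\frac16$. Lemma \ref{lem:move}(b) now gives $Y/4<\frac76$, a contradiction.

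Next suppose that $v$ has degree $2$ and no adjacent leaf. Let $y,y'$ be the values at $v$. Suppressing $v$ divides $\pi$ by $(2+y+y')/(2+2yy')$. This is at most $\frac65$ on $[0,\frac13]^2$, since the inequality is bilinear and holds at the corners. So one of the branches has value above $\frac13$. It is not a leg, and its root $v'$ has degree $2$. The two side branches of $vv'$ thus have values $p,q\le\frac12$. Suppressing both $v$ and $v'$ divides $\pi$ by
\[\frac{(2+p)(2+q)+1}{4(1+pq)}=\frac32-\frac{(1-2p)(1-2q)+pq}{4(1+pq)}<\frac32,\]
contrary to (P2).
\end{proof}

Consequently, a branch at a vertex of degree at least $3$ is a leg or has a root of degree at least $3$. In both cases its value is at most $\frac13$. Call a vertex \emph{inner} if it and at least two of its neighbours have degree at least $3$. Both ends of the exceptional edge are inner.

\begin{lemma}\label{lem:inner}
Every inner vertex has degree at least $5$.
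\end{lemma}

\begin{proof}
Let $v$ be inner, with degree $b\in\{3,4\}$. Among the branches at $v$ other than legs, take one of largest value, and let $u$ be its root. For the edge $uv$ we have $a\ge3$, $X\le(4a-1)/3$ and $Y\le\alpha+1/X$, where $\alpha=(4b-2)/3$. Hence
\[Q\le\frac{a+b-2}{ab}\cdot\frac{X(\alpha X+2)}{X^2+(\alpha-2)X+1}.\]
The last fraction increases with $X$, because $\alpha(\alpha-2)>2$. So we may substitute $X=\xi/3$, where $\xi=4a-1$. For $b=3$ the resulting bound is below $\frac65$ if
\[4\xi^3-70\xi^2+252\xi+486>0.\]
For $b=4$ it is below $\frac{29}{24}$ if
\[\xi^3-27\xi^2+169\xi+261>0.\]
Both inequalities hold for $\xi=11$ and $\xi=15$. For $\xi\ge19$, the first three terms already have a positive sum. This contradicts (P1).
\end{proof}

\subsection{There is no exceptional edge}

\begin{lemma}\label{lem:side}
Each end of the exceptional edge has a side branch of value at most $\frac15$.
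\end{lemma}

\begin{proof}
Suppose that the end $u$ has none. By Lemma \ref{lem:inner}, its side branches are legs and copies of $B_2$. There is at least one $B_2$ because $u$ is inner, and at most one by Lemma \ref{lem:legs}. Let $w$ be its root.

For the edge $uw$ we have $a\ge5$, $b=3$, $Y=\frac{11}3$, $X>(4a-2)/3$ and $F=(11X+3)/(9a)$. Apply Lemma \ref{lem:move}(a) to a leg at $u$, with the roles of the ends reversed. It gives $(4-a)F\le\frac43(5-X)$, that is,
\[(a+44)X\le63a-12.\]
The lower bound on $X$ now yields $4a^2-15a-52<0$. So $a=5$ and $X\le\frac{303}{49}$. Then
\[Q=\frac{2(11X+3)}{5(3X+5)}\le\frac{696}{577}<\frac{29}{24},\]
contrary to (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bouquet}]
Let $uv$ be the exceptional edge, labelled so that $a\ge b\ge5$, and so that $X\le Y$ if $a=b$. We show that $Q\le\frac65$, contrary to (P1). First, if $X\le\frac65a$ and $Y\le\frac65b$, then monotonicity in \eqref{eq:Q} gives
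\begin{equation}\label{eq:poor}
Q\le\Bigl(\frac{36}{25}+\frac1{ab}\Bigr)\Big/\Bigl(\frac65+\frac2{5(a+b-2)}\Bigr)\le\frac65,
\end{equation}
because $25(a+b-2)\le12ab$. By Lemma \ref{lem:side}, we may apply Lemma \ref{lem:move} with $z\le\frac65$.

If $a>b$, part (a) gives $X-Y\ge2/z-z\ge\frac7{15}>\frac13$. Part (b) then shows that \eqref{eq:poor} applies.

If $a=b$, part (a) gives $F\le z^2\le\frac{36}{25}$. When $X+Y\ge\frac{12}5a$, this yields $Q\le\frac56F\le\frac65$. Otherwise replace both $X$ and $Y$ in \eqref{eq:Q} by their mean. This does not decrease $Q$, and \eqref{eq:poor} applies again.
\end{proof}

Together with Lemma \ref{lem:types}, the theorem determines the maximum for every order.

\begin{corollary}\label{cor:all}
For $n\ge2$, $M_n$ is the maximum of \eqref{eq:bouquet} over the integers $c,j\ge0$ for which $K=(n-1-j)/2$ is an integer and $c\le K$, with $c=K$ if $j=0$. Here $k_i=\lfloor(K-c+i-1)/j\rfloor$ for $1\le i\le j$. The maximal trees are exactly the bouquets attaining this maximum.
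\end{corollary}

\section{The main structure}

Put $\rho=(621/64)^{1/11}$ and $\lambda=\ln\rho$. The \emph{deficit} of a vertex set $S$ is $\delta(S)=\lambda|S|-\ln Z(S)$. A leg has deficit $\gamma=2\lambda-\ln\frac32$. The branch $B_k$ has deficit $\delta_k=\lambda+k\gamma-\ln w_k$, which is convex in $k$. Since $Z(B_5)=621/64$, we have $\delta_5=0$. For a branch of value $y$, put $\eta=(23y-3)/26$. With deficits rounded to nine places, we have
\[\begin{array}{c|ccccccc}
&\text{leg}&B_2&B_3&B_4&B_5&B_6&B_7\\\hline
10^3\delta&7.707255&21.329997&6.564396&1.026425&0&1.515285&4.603594\\
\eta&\frac7{39}&\frac{18}{143}&\frac4{65}&\frac6{247}&0&-\frac2{117}&-\frac{12}{403}
\end{array}\]
Let $H$ be the sum of $\eta$ over the branches at the centre of a bouquet. Then \eqref{eq:bouquet} becomes
\begin{equation}\label{eq:Lambda}
\pi=\frac{26}{23}\rho^{n-1}e^{-\Lambda},\qquad\Lambda=c\gamma+\sum_i\delta_{k_i}-\ln\Bigl(1+\frac Hd\Bigr).
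\end{equation}

Write $n-1=11D+2s$ with $0\le s\le10$. Let $U_n$ be the bouquet with $s$ copies of $B_6$ and $D-s$ copies of $B_5$. Let $V_n$ be the bouquet with $11-s$ copies of $B_4$ and $D+s-9$ copies of $B_5$. Neither has legs at its centre.

\begin{theorem}\label{thm:main}
For $n\ge424$ the maximal tree is unique. It is $U_n$ if $s\le2$, if $s=3$ and $n>722$, or if $s=4$ and $n>2319$. In all other cases it is $V_n$.
\end{theorem}

\begin{proof}
We have $D\ge37$ and
\begin{equation}\label{eq:UV}
\Lambda(U_n)=s\delta_6-\ln\Bigl(1-\frac{2s}{117D}\Bigr),\qquad
\Lambda(V_n)=(11-s)\delta_4-\ln\Bigl(1+\frac{6(11-s)}{247(D+2)}\Bigr).
\end{equation}
Let $T$ be maximal, with its centre chosen as in Lemma \ref{lem:types}. Comparison with $U_n$ for $s\le3$, and with $V_n$ for $s\ge4$, gives
\begin{equation}\label{eq:small}
\Lambda(T)<0.0072.
\end{equation}

We first show that $d\ge33$. Otherwise $\sum(k_i-6)=(n-1-13d+11c)/2$ is positive, so all $k_i\ge6$. For $k\ge6$ we have $\eta<0$ and $\delta_k\ge\delta_6+0.003(k-6)$. Therefore
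\[\Lambda(T)\ge j\delta_6+c\Bigl(\gamma+0.0165-\frac7{39d}\Bigr)+0.0015(n-1-13d).\]
For $d\ge8$ this is at least $0.0015d$. For $d\le7$ it is at least $0.0015\cdot332-\frac7{39}$. Both bounds contradict \eqref{eq:small}.

Now $\Lambda(T)\ge\sum(\delta-\eta/d)$, summed over the branches at the centre. As $d\ge33$, every branch other than $B_5$ contributes at least $0.00029$, and each $B_6$ contributes at least $\delta_6$. By \eqref{eq:small}, some $B_5$ occurs and there are at most four copies of $B_6$. In particular, the $k_i$ all lie in $\{4,5\}$ or all lie in $\{5,6\}$.

If $c>0$, replace a leg at the centre and a $B_5$ by a $B_6$. The sum of the deficits drops by $\gamma-\delta_6>0.00619$. The new value of $H$ is $H'=H-\frac{23}{117}\ge-\frac{10}{117}$. So the logarithm in \eqref{eq:Lambda} drops by at most
\[\Bigl(\frac{23}{117d}-\frac{H'}{d(d-1)}\Bigr)\Big/\Bigl(1+\frac{H'}{d-1}\Bigr)<0.0061.\]
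This improves $T$, and hence $c=0$.

If there are at least eleven copies of $B_4$, replace eleven of them by nine copies of $B_5$. The deficits drop by more than $0.011$, and the logarithm by at most $\frac{66}{247d}<0.009$. This again improves $T$. Counting vertices modulo $11$, we conclude that $T=U_n$, or that $s\ge1$ and $T=V_n$.

For fixed $s\ge1$, the difference $\Lambda(U_n)-\Lambda(V_n)$ strictly decreases with $D$. Its limit $s\delta_6-(11-s)\delta_4$ is positive for $s\ge5$. For $s\le2$ we have $D\ge39$. The following rounded values of the difference finish the proof.
\[\begin{array}{c|cccccc}
(s,D)&(1,39)&(2,39)&(3,65)&(3,66)&(4,210)&(4,211)\\\hline
10^6(\Lambda(U_n)-\Lambda(V_n))&-2403&-12&20&-34&3.6&-1.7
\end{array}\qedhere\]
\end{proof}

The threshold $424$ is best possible for this rule: for $n=423$ we have $s=2$, yet $V_n$ is better than $U_n$. Equations \eqref{eq:Lambda} and \eqref{eq:UV} give $M_n$ exactly for $n\ge424$, and in particular the following.

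\begin{corollary}
We have
\[M_n=\Bigl(\frac{26}{23}+O(n^{-1})\Bigr)\,e^{-\min\{s\delta_6,\,(11-s)\delta_4\}}\Bigl(\frac{621}{64}\Bigr)^{(n-1)/11}.\]
\end{corollary}

\section{Large extremal graphs have no cycles}\label{sec:graphs}

\begin{theorem}\label{thm:graphs}
For all sufficiently large $n$, the tree of Theorem \ref{thm:main} is the only connected graph of order $n$ with maximum Laplacian ratio.
\end{theorem}

We first remove the signs from the permanent. We then show that a graph of bounded deficit consists almost entirely of legs and $B_5$-branches.

\subsection{Removing odd cycles}

Let $G$ be connected and $S\subseteq V(G)$. Consider the permutations $\sigma$ of $S$ that send each vertex to itself or to a neighbour. Give $\sigma$ the weight $\prod_{\sigma(v)\ne v}1/d_v$, and let $o(\sigma)$ be its number of odd cycles of length at least $3$. Let $Z(S)$ be the total weight of those $\sigma$ with $o(\sigma)=0$, and define $\delta(S)$ as before. For trees this agrees with our earlier notation. A \emph{branch} is now a side of a bridge, and a \emph{tree branch} is a branch without cycles.

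The function $Z$ is increasing in $S$ and multiplicative over components. It can only decrease when degrees are raised. The weights of the oriented cycles through a vertex $v$, including $2$-cycles, are probabilities of disjoint events for the simple random walk from $v$. Hence
\begin{equation}\label{eq:two}
Z(S)\le2Z(S-v).
\end{equation}

\begin{lemma}\label{lem:odd}
We have $\pi(G)\le Z(G)$.
\end{lemma}

\begin{proof}
Let $f_S(t)$ be the sum of the weights of all the permutations above, each multiplied by $t^{o(\sigma)}$. Then $f_S(-1)$ is a positive multiple of the permanent of a principal submatrix of $L(G)$. That submatrix is positive semidefinite, so $f_S(-1)\ge0$. The derivative $f_S'$ is a nonnegative combination of the polynomials $f_{S\setminus C}$, where $C$ runs over odd cycles. By induction on $|S|$, each $f_S$ is nondecreasing and nonnegative on $[-1,0]$. Thus $\pi(G)=f_{V(G)}(-1)\le f_{V(G)}(0)=Z(G)$.
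\end{proof}

\subsection{Tree branches and a single cycle}

Call a vertex \emph{essential} if it lies in no leg and no $B_5$-branch, and let $N$ count essential vertices. Within a tree branch $B$, only branches contained in $B$ are considered. Define the convex function
\[\varphi(y)=\max\bigl\{0,\ (9y-2)\gamma,\ \gamma+\tfrac27(y-\tfrac13)\bigr\}.\]
Its breakpoints are $\frac29$ and $\frac13$.

\begin{lemma}\label{lem:pot}
Every tree branch $B$ satisfies $\delta(B)\ge\varphi(y(B))+N(B)/2000$.
\end{lemma}

\begin{proof}
Legs and $B_5$ satisfy $\delta=\varphi(y)$. By \eqref{eq:rec}, the difference $\delta(B)-\varphi(y(B))$ is therefore the sum, over essential vertices, of
\[g=\lambda+\sum_{i=1}^k\varphi(t_i)+\ln(k+1)-h(x),\qquad h(x)=\ln x+\varphi(1/x).\]
Here $t_1,\dots,t_k$ are the values of the branches rooted at the sons, and $x=k+1+\sum t_i$. We claim that $g\ge0.001$ when $k\ne5$.

For $k=0$ we have $g=\lambda-\varphi(1)>0.008$. For $k=1$ the son is not a leaf, so $t_1\le\frac12$. Since $h'>\frac27$ on $[2,\frac52]$, the minimum is at $t_1=\frac12$, where $g>0.012$.

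For $k\ge2$, convexity lets us replace each $t_i$ by their mean $m$. The derivative in $m$ is then $k(\varphi'(m)-h'(x))$. As $0<h'(x)\le1/x$, it is negative for $m<\frac29$ and positive for $m>\frac13$. Between these points $\varphi'=9\gamma$, and $\frac{43}3<1/(9\gamma)<\frac{130}9$. There $h'=1/x$ for $k\ge3$, and $h'>\frac14$ for $k=2$. So for $k\le10$ the minimum is at $m=\frac13$. It equals $\delta_k-\varphi(y_k)$, which exceeds $0.001$ unless $k=5$. For $k\ge11$ the minimum is at $m=\frac29$, and it exceeds $\lambda-\ln\frac{11}9>0.005$. This proves the claim.

For $k=5$, bound $\ln x$ by its tangent at $\frac{23}3$. This gives
\[g\ge\sum_i\bigl(\varphi(t_i)-\gamma-\tfrac3{23}(t_i-\tfrac13)\bigr),\]
and every term is nonnegative. If some son has five sons, its term is at least $\frac1{46}-\gamma>0.001$. Otherwise some son is essential and has $k\ne5$. So $g\ge0$ at every essential vertex, and $g\ge0.001$ at no fewer than half of them.
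\end{proof}

\begin{lemma}\label{lem:cycle}
Let $S$ induce a path or cycle $v_1\dots v_\ell$, $\ell\ge2$, with $k_i$ tree branches attached at $v_i$, where $d_{v_i}=k_i+2$. Then
\[\delta(S)\ge\frac{\ell\gamma}2+\frac1{2000}\sum_BN(B),\]
where the sum is over the attached branches.
\end{lemma}

\begin{proof}
Let $x_i$ be $d_{v_i}$ plus the sum of the values of the branches attached at $v_i$. Then $Z(S)=W\prod_BZ(B)/\prod_id_{v_i}$. Here $W$ is the sum, over matchings of the path or cycle, of the product of the unmatched $x_i$, with $2$ added for an even cycle. We claim that
\begin{equation}\label{eq:W}
W\le\prod_i\sqrt{x_i^2+2}.
\end{equation}
The matching sum is at most the trace of the product of the matrices $\left(\begin{smallmatrix}x_i&1\\1&0\end{smallmatrix}\right)$. Their Frobenius norms are $\sqrt{x_i^2+2}$, which proves \eqref{eq:W} except for even cycles. In that case let $\mu_i>1$ and $1/\mu_i$ be the singular values of the $i$th matrix, and put $P=\prod\mu_i$. The product has norm at most $P$ and determinant $1$, so $W\le P+P^{-1}+2$. By H\"older's inequality and $\ell\ge4$,
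\[\prod_i(x_i^2+2)=P^2\prod_i(1+\mu_i^{-4})\ge P^2(1+P^{-4/\ell})^\ell\ge P^2(1+P^{-1})^4\ge W^2.\]

Recall that $\gamma/2=\lambda-\frac12\ln\frac32$. By \eqref{eq:W}, Lemma \ref{lem:pot} and convexity, it remains to prove that
\[k\varphi(m)\ge\frac12\ln\frac{2(x^2+2)}{3d^2},\qquad\text{where } d=k+2,\quad x=d+km.\]
For $k=0$ this is an equality. For $k\ge1$, the left side minus the right side decreases for $m<\frac29$. It increases for $m>\frac13$, where $x/(x^2+2)<\frac27$. So let $m=(2+\theta)/9$ with $0\le\theta\le1$. The left side is $k\theta\gamma$, and the right side is at most
\[\ln\frac{9(x+1/d)}{11d}\le\frac{k\theta-4+9/d}{11d}.\]
The last expression is linear in $\theta$ and negative at $\theta=0$. At $\theta=1$ it equals $(d-3)^2/(11d^2)\le(d-3)/132<k\gamma$.
\end{proof}

\subsection{Arbitrary cycles}

\begin{lemma}\label{lem:cyclic}
Let $\varepsilon=10^{-7}$. Every connected graph $G$ with a cycle satisfies $\delta(G)\ge\gamma+\varepsilon N(G)$.
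\end{lemma}

\begin{proof}
We use induction on the number of edges. Lemma \ref{lem:cycle} covers unicyclic graphs, since $\ell\gamma/2\ge\gamma+\ell\gamma/6$ for $\ell\ge3$. So assume that $G$ has more than one cycle.

Choose a permutation $\sigma$ counted by $Z(G)$ with probability proportional to its weight. For an edge $uv$ put $p(uv)=\Pr(\sigma(u)=v)$. Inverting $\sigma$ shows that this is symmetric in $u$ and $v$. Let $e=uv$ minimize $p$ among the edges that are not bridges, and put $a=d_u$, $b=d_v$. Let $A_u$ and $A_v$ be the means of $p$ over the other edges at $u$ and at $v$.

\emph{Case 1: $A_u<p(e)$, or symmetrically $A_v<p(e)$.} An edge $uw$ minimizing $p$ at $u$ is then a bridge. Let $B$ be its branch containing $w$. For each edge $f$ at $u$ put $y_f=a\,p(f)Z(G)/Z(G-u)$, so that
\begin{equation}\label{eq:mean}
Z(G)=Z(G-u)\Bigl(1+\frac1a\sum_fy_f\Bigr).
\end{equation}
Let $G'$ be the graph obtained by deleting $B$, with its own degrees. In $G'$, the first factor in \eqref{eq:mean} is divided by $Z(B)$, the least $y_f$ disappears, and the other $y_f$ are unchanged. Their mean does not decrease, so $\delta(G)\ge\delta(G')+\delta(B)$.

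Since $u$ lies on a cycle of $G'$, every leg or $B_5$-branch of $G'$ is also one of $G$. By induction applied to $G'$, it suffices to show that $\delta(B)$ is at least $\varepsilon$ times the number of essential vertices of $G$ in $B$. For a tree branch this follows from Lemma \ref{lem:pot}. Otherwise apply induction to $B$ as a separate graph. This does not increase its deficit and loses at most $11$ essential vertices, and $11\varepsilon<\gamma$.

\emph{Case 2: $A_u,A_v\ge p(e)$.} Let $G'$ be the graph obtained by deleting $e$, with its own degrees. Let $\tau$ be the probability that $\sigma$ transposes $u$ and $v$, and put $q=p(e)-\tau$. The edge $e$ is unused with probability $1-\tau-2q$. The probability that it is unused and $u$ is moved is $(a-1)A_u-q$. Passing to $G'$ multiplies the weight contributed by a moved $u$ by $1+\frac1{a-1}$. The same statements hold for $v$, so
\begin{equation}\label{eq:gain}
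\frac{Z(G')}{Z(G)}-1\ge(A_u-p(e))+(A_v-p(e))+\tau-\frac q{a-1}-\frac q{b-1}.
\end{equation}

Monotonicity of $Z$ gives $q\le C\tau$. Here $C$ is the sum of $\prod_i1/d_{u_i}$ over the paths $uu_1\dots u_rv$ with $r\ge2$. Consider the simple random walk on $G'$ from $u$. For each such path, the initial segments $uu_1\dots u_rv$ and $uu_1\dots u_ru_{r-1}$ both have probability $\frac1{a-1}\prod_i1/d_{u_i}$. All these events are disjoint. They are also disjoint from the initial segment $uu'u$, for any neighbour $u'\ne v$ of $u$. Hence $2C\le a-1-1/d_{u'}$, and by symmetry $2C\le b-1$. The right side of \eqref{eq:gain} is therefore at least
\begin{equation}\label{eq:gain2}
A_u-p(e)+\frac{\tau}{2(a-1)d_{u'}}>0.
\end{equation}

If neither $u$ nor $v$ lies in a leg or $B_5$-branch of $G'$, then $N(G)\le N(G')$, and induction finishes the proof. Otherwise $N(G)\le N(G')+22$, and we may assume that $u$ lies in such a branch. Choose $u'$ in the same branch. Then $a\le7$, $d_{u'}\le6$ and $p(e)\le4\tau$, so \eqref{eq:gain2} is at least $A_u/288$. Using \eqref{eq:two} twice gives $p(uu')\ge1/(4\cdot42)$, and hence $A_u\ge1/1008$. Thus
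\[\delta(G)\ge\delta(G')+\ln(1+3\cdot10^{-6})\ge\delta(G')+22\varepsilon,\]
and induction applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Suppose that a connected graph $G$ of large order $n$ has a cycle and $\pi(G)\ge M_n$. Lemma \ref{lem:odd}, \eqref{eq:Lambda} and \eqref{eq:small} give
\begin{equation}\label{eq:last}
\delta(G)<\lambda-\ln\tfrac{26}{23}+0.0072.
\end{equation}
By Lemma \ref{lem:cyclic}, $N(G)=O(1)$. So some essential vertex $R$ carries $\Omega(n)$ branches that are legs or copies of $B_5$, and has $O(1)$ other neighbours. Put $\nu=Z(G)/Z(G-R)\le2$. Then
\[\delta(G)=\lambda-\ln\nu+\sum_J\delta(J),\]
where $J$ runs over the components of $G-R$.

If $J$ is a tree branch, then $\delta(J)\ge0$ by Lemma \ref{lem:pot}. If $J$ contains a cycle, then $\delta(J)\ge\gamma$ by Lemma \ref{lem:cyclic}. Otherwise $J$ is a tree containing two neighbours of $R$. Lemma \ref{lem:cycle}, applied to the path between them, again gives $\delta(J)\ge\gamma$, since any further edges to $R$ only raise degrees. As $G$ has a cycle, some component is of one of the last two kinds.

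Each leg has deficit $\gamma$, so \eqref{eq:last} allows only $O(1)$ legs at $R$. Apply \eqref{eq:mean} at $R$. We have $y_f=\frac3{23}$ for each edge leading to a $B_5$. The random walk bound behind \eqref{eq:two} gives $0\le y_f\le1$ for the $O(1)$ other edges. Thus $\nu=\frac{26}{23}+O(n^{-1})$, and
\[\delta(G)\ge\lambda-\ln\tfrac{26}{23}+\gamma-O(n^{-1}).\]
Since $\gamma>0.0077$, this contradicts \eqref{eq:last} for large $n$.
\end{proof}

\end{document}
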